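# Topological recursion for dessins d'enfants by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazarian and Zograf proved that the generating series of dessins d'enfants of fixed genus and number of faces are polynomials in certain linear forms, and that these polynomials obey topological recursion. We give a short, self-contained proof, which treats their theorem on ribbon graphs at the same time. Once a square is completed in the Virasoro constraints, the recursion is the partial fraction decomposition of a rational function of one variable.

## 1. The theorem

We treat two models together.

* **Dessins.** $F$ is the sum of $u^kv^l\,p_{\mu_1}\cdots p_{\mu_m}/|\mathrm{Aut}|$ over connected bicoloured ribbon graphs with $k$ white vertices, $l$ black vertices and faces of degrees $2\mu_1,\dots,2\mu_m$.
* **Ribbon graphs.** $F$ is the sum of $u^k\,p_{\mu_1}\cdots p_{\mu_m}/|\mathrm{Aut}|$ over connected ribbon graphs with $k$ vertices and faces of degrees $\mu_1,\dots,\mu_m$. In this model the letter $v$ stands for $u$.

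All graphs have at least one edge. Let $F_{g,m}$ be the part of $F$ of genus $g$ with $m$ faces. We work over $K=\mathbb Q(\sqrt u,\sqrt v)$, with the following data.

| model | $e$ | $\alpha$ | $\beta$ | $\eta$ |
|---|---|---|---|---|
| dessins | $1$ | $(\sqrt u-\sqrt v)^2$ | $(\sqrt u+\sqrt v)^2$ | $\dfrac{16uv\,z^2\,dz}{(1-z^2)^2(\alpha z^2-\beta)}$ |
| ribbon graphs | $2$ | $2\sqrt u$ | $-2\sqrt u$ | $-\dfrac{16u\,z^2\,dz}{(1-z^2)^3}$ |

For odd $j\in\mathbb Z$ put
$$
z=\sqrt{\frac{1-\beta x}{1-\alpha x}}=1+O(x),\qquad T_j=\sum_{i\ge1}\bigl([x^i]z^j\bigr)\,p_i .
$$
The extra variable $s$ of [KZ] is restored by substituting $p_i\mapsto s^ip_i$ in both $F$ and $T_j$.

Let $\mathcal L$ be the span of the forms $d(z^j)$ with $j$ odd. Let $\phi$ be a 1-form that is odd under $z\mapsto-z$, given by Laurent expansions at $z=0$ and $z=\infty$. We write $\Pi\phi$ for the unique element of $\mathcal L$ with the same principal parts as $\phi$ at these two points.

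Take variables $t_j$ ($j$ odd) and put $\delta=\sum_j d(z^j)\,\partial/\partial t_j$. Set $U_{0,1}=0$ and $U_{-1,m}=0$, and define
$$
U_{0,2}=\begin{cases}-\sum_{i\ge0}t_{-2i-1}\,z^{2i}\,dz&\text{at }z=0,\\[3pt] \phantom{-}\sum_{i\ge0}t_{2i+1}\,z^{-2i-2}\,dz&\text{at }z=\infty,\end{cases}
\qquad\quad \delta U_{0,2}:=\Bigl(\frac{dz}{2z}\Bigr)^2. \tag{1}
$$

**Theorem** (Kazarian–Zograf [KZ, Theorems 4 and 5]). *In both models, for $2g-2+m>0$ there is a unique polynomial $G_{g,m}(t)$ with $F_{g,m}=G_{g,m}(T)$. The forms $U_{g,m}=\delta G_{g,m}$ satisfy*
$$
U_{g,m}=\Pi\Biggl(\frac1{2\eta}\biggl[\delta U_{g-1,m+1}+\sum_{\substack{g_1+g_2=g\\ m_1+m_2=m+1}}U_{g_1,m_1}U_{g_2,m_2}\biggr]\Biggr), \tag{2}
$$
*and $G_{g,m}$ is recovered from $U_{g,m}$ by replacing each $d(z^j)$ with $t_j/m$.*

## 2. Earlier proofs, and what is new

**Earlier proofs.** The most direct proof I know is the original one. It obtains Virasoro constraints by contracting edges, and then takes five steps [KZ, §4]:

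1. It writes a master equation in two variables, containing a divided difference and an inverse of $\delta$.
2. It finds the two-point function, "after some miraculous cancellations".
3. It regroups the master equation into an intermediate rational recursion.
4. It converts that recursion into (2).
5. It checks the initial cases separately, with a further computation for $(g,m)=(0,3)$.

Zhou [Zh] derives the Eynard–Orantin form of the recursion from the constraints through multipoint functions. Do and Norbury [DN] treat $u=v=1$, using loop equations and an auxiliary count of pruned dessins. Ambjørn and Chekhov [AC] reduce the problem to the Hermitian matrix model. The ribbon graph case goes back to Eynard and Orantin; see [EO, Ey].

The recursion for dessins also follows from much more general and harder theorems [ACEH, BDKS, CDO]. For maps, Borot, Giacchetto and Merkens [BGM] recently gave a bijective excision formula, from which they recover the usual recursion by an analytic argument.

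**What is new.** Our contribution is the proof. We complete the square in the constraints and assign the resulting term $P=\sum p_jX^{j-1}$, where $X=1/x$, to the component $(g,m)=(0,2)$. This has three effects.

* The constraints become a recursion in one variable, equation (10) below. Partial fractions show that it already is (2). Steps 1, 3 and 4 disappear.
* The $(0,2)$ component is a polynomial divided by a square root, and the residue theorem identifies it with $U_{0,2}$. Step 2 shrinks to summing $1+2+\dots+k$.
* The cases $(0,3)$ and $(1,1)$ are instances of the general induction step. Step 5 disappears.

The proof uses no multipoint functions, Bergman kernel, analytic continuation or integrability. We also prove the constraints, using permutations so that connectivity and automorphisms need no discussion.

**Credit for ingredients.** Completing the square is the classical free-field form of the constraints. For dessins in genus zero it appears in [Zh]. Our shift by $P$ corresponds to the familiar addition of $\frac12(X-X')^{-2}$ to the two-point function. That addition creates poles at $X=X'$ which must be tracked, whereas each coefficient of $P$ is a polynomial. Putting $P$ into the leading term, as in [Ey, CF], instead gives the kernel extra zeros that must be analysed.

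The $T_j$ are analogues of the moments of [ACKM]. Moving residues from infinity to the branch points is standard; see for instance [Or]. Section 3 uses Jucys' factorization [J] in the manner of Féray [Fé], and the edge removal of Tutte and Walsh–Lehman [WL].

## 3. The Virasoro constraints

Put $Z=\exp F$. Let $\partial_n=n\,\partial/\partial p_n$ for $n\ge1$, and $\partial_n=0$ for $n\le0$.

**Proposition 1.** *For $n\ge1-e$ we have $L_nZ=0$, where*
$$
L_n=-\partial_{n+e}+(u+v)\partial_n+\sum_{j\ge1}p_j\partial_{n+j}+\sum_{i+j=n}\partial_i\partial_j+\delta_{n,0}\,uv+\delta_{n,-1}\,up_1 .
$$

*Proof.* We use the standard encoding of labelled, possibly disconnected graphs by permutations [LZ, Ch. 1]. A dessin is a pair $\sigma,\tau\in S_d$. Their cycles are the vertices of the two colours, and the cycles of $\pi=\sigma\tau$ are the faces. A ribbon graph is a face permutation $\pi$ together with a fixed-point-free involution $\iota$, and its vertices are the cycles of $\pi\iota$.

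Let $c$ count cycles, and let $p_\pi$ be the product of $p_{|\gamma|}$ over the cycles $\gamma$ of $\pi$. The exponential formula gives
$$
Z=\sum_{d\ge0}\frac1{d!}\sum_{\pi\in S_d}w(\pi)\,p_\pi,\qquad
w(\pi)=\sum_{\sigma\tau=\pi}u^{c(\sigma)}v^{c(\tau)}\quad\text{or}\quad w(\pi)=\sum_\iota u^{c(\pi\iota)} .
$$
The weight $w$ depends only on the cycle type $\lambda$, and $w(\lambda)=\partial_{\lambda_1}\partial_{\lambda_2}\cdots Z|_{p=0}$. We check that $\partial_{\lambda_1}\partial_{\lambda_2}\cdots L_nZ$ vanishes at $p=0$ for every $\lambda$.

Recall the cut-and-join rule. Fix a point $a$ and multiply $\pi$ by $(a\,b)$. As $b\neq a$ runs over the cycle of $a$, this cuts that cycle into one containing $a$ and one containing $b$, and each ordered pair of lengths occurs once. If $b$ lies in another cycle, the two cycles are joined.

*Dessins.* We must show that $w(1,\lambda)=(uv+|\lambda|)\,w(\lambda)$ and that, for $n\ge1$,
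$$
w(n+1,\lambda)=(u+v)\,w(n,\lambda)+\sum_{\substack{i+j=n\\ i,j\ge1}}w(i,j,\lambda)+\sum_k\lambda_k\,w(n+\lambda_k,\lambda\setminus\lambda_k). \tag{3}
$$
Write $*=d+1$ and $J=\sum_{a\le d}(a\,{*})$, which commutes with $S_d$. Each element of $S_{d+1}$ is uniquely $\sigma$ or $\sigma(a\,{*})$ with $\sigma\in S_d$. The first has a new fixed point, and the second has $*$ inserted into the cycle of $a$.

So passing from $S_d$ to $S_{d+1}$ multiplies $\sum u^{c(\sigma)}\sigma$ by $u+J$. It therefore multiplies $\sum w(\pi)\pi$ by
$$
(u+J)(v+J)=uv+d+\sum_{a\le d}\Bigl(u+v+\sum_{b\le d,\ b\ne a}(a\,b)\Bigr)(a\,{*}).
$$
For $\pi\in S_d$, the coefficient of $\pi$ gives the first identity. The coefficient of $\pi(a\,{*})$ is $(u+v)w(\pi)+\sum_{b\ne a}w(\pi(a\,b))$. This is (3) when $\pi$ has type $(n,\lambda)$ and $a$ lies in the $n$-cycle.

*Ribbon graphs.* With the convention $w(0,\lambda)=u\,w(\lambda)$, we must show that, for $n\ge-1$,
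$$
w(n+2,\lambda)=\sum_{\substack{i+j=n\\ i,j\ge0}}w(i,j,\lambda)+\sum_k\lambda_k\,w(n+\lambda_k,\lambda\setminus\lambda_k). \tag{4}
$$
Fix $a$ in the $(n+2)$-cycle of $\pi$. Write $\iota=(a\,b)\iota'$, where $\iota'$ fixes $a$ and $b$. Put $\rho=\pi(a\,b)$, and let $\rho'$ be $\rho$ with $a$ and $b$ erased from its cycles.

Erasing $a$ and $b$ from $\pi\iota=\rho\iota'$ gives $\rho'\iota'$, and the cycles lost are the cycles of $\rho$ contained in $\{a,b\}$. So the sum over $\iota'$ is $w(\rho')$, with emptied cycles recorded as parts equal to $0$. Summing over $b$ by the cut-and-join rule gives (4). ∎

## 4. Proof of the theorem

Put
$$
X=\frac1x,\quad R=(X-\alpha)z=\sqrt{(X-\alpha)(X-\beta)},\quad h=X^{2-e},\quad V=X^{e-1}-\frac{u+v}X .
$$
In both models $(R/h)^2=V^2-4uvX^{-2}$. From $z^2=(X-\beta)/(X-\alpha)$ we get
$$
1-z^2=\frac{\beta-\alpha}{X-\alpha},\qquad z^{-2}-1=\frac{\beta-\alpha}{X-\beta},\qquad \frac{dX}R=\frac{2\,dz}{1-z^2},\qquad \eta=-\frac{R\,dX}{2h}. \tag{5}
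$$

We identify a rational function of $z$ with its expansion at $z=1$, which lies in $K((X^{-1}))$. For such a series $f$, let $[f]_-$ be the part with negative powers of $X$. For series in the $p_i$, every statement about dependence on $X$ or $z$, such as being a polynomial, refers to the coefficient of each monomial in the $p_i$.

### 4.1. Completing the square

Define
$$
D=-\sum_{n\ge1}X^{-n-1}\partial_n,\qquad P=\sum_{j\ge1}p_jX^{j-1},\qquad Y=DF+\frac{V-P}2 .
$$
Then
$$
Y^2+D^2F-\Bigl(\frac R{2h}\Bigr)^2=(DF)^2+D^2F+(V-P)\,DF+\frac{uv}{X^2}+\frac{P^2-2VP}4. \tag{6}
$$
The last term is a polynomial plus $(u+v)p_1/(2X)$. So for $n\ge1-e$ the coefficient of $X^{-n-2}$ in (6) is $Z^{-1}L_nZ$. Proposition 1 therefore says that
$$
h\,\bigl(Y^2+D^2F-(R/2h)^2\bigr)\ \text{ is a polynomial in }X. \tag{7}
$$

Write $Y=\sum Y_{g,m}$, where
$$
Y_{0,1}=DF_{0,1}+\tfrac12V,\qquad Y_{0,2}=DF_{0,2}-\tfrac12P,\qquad Y_{g,m}=DF_{g,m}\ \text{ otherwise.}
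$$
Give $u,v,p_i,X$ the weights $1,\,1,\,1-i/e,\,1/e$. By Euler's formula, $F_{g,m}$ has weight $2-2g$. So $Y_{g,m}$ has weight $1-1/e-2g$ and degree $m-1$ in the $p_i$, while $D$ has weight $-1-1/e$. Hence (7) splits into one statement for each $(g,m)$.

The $(0,1)$ part of (7) is a polynomial, and by (6) it is $O(X^{-1})$, so it vanishes. Comparing leading terms gives $Y_{0,1}=R/(2h)$. Every other part now says that
$$
R\,Y_{g,m}+h\,Q_{g,m}\ \text{ is a polynomial in }X, \tag{8}
$$
where
$$
Q_{g,m}=D^2F_{g-1,m+1}+\sum_{\substack{g_1+g_2=g,\ m_1+m_2=m+1\\ (g_i,m_i)\ne(0,1)}}Y_{g_1,m_1}Y_{g_2,m_2}. \tag{9}
$$
If $2g-2+m>0$, then $RY_{g,m}=R\,DF_{g,m}=O(X^{-1})$. Therefore
$$
\boxed{\,R\,Y_{g,m}=-[\,h\,Q_{g,m}\,]_-\,} \tag{10}
$$
It remains to recognize (10) as (2).

### 4.2. The projector

Let $A=K[X,(X-\alpha)^{-1},(X-\beta)^{-1}]$.

**Lemma 2.** *If $f\in A$, then $[f]_-\,dX/R=\Pi(f\,dX/R)$.*

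*Proof.* By partial fractions, $[f]_-$ is a linear combination of the functions $(X-\alpha)^{-k}$ and $(X-\beta)^{-k}$ with $k\ge1$. By (5), each of these is an even Laurent polynomial in $z$ divisible by $1-z^2$. So $[f]_-\,dX/R\in\mathcal L$.

The remainder $(f-[f]_-)\,dX/R$ is regular at $z=0$ and $z=\infty$, because $X$ and $dX/R$ are. ∎

### 4.3. The component $(0,2)$

**Lemma 3.** *The expansions of $Y_{0,2}\,dX$ at $z=0,\infty$ are those of $U_{0,2}$ at $t=T$. Moreover*
$$
D^2F_{0,2}\,dX^2=\frac{(\beta-\alpha)^2}{16R^4}\,dX^2=\Bigl(\frac{dz}{2z}\Bigr)^2 .
$$

*Proof.* Since $Q_{0,2}=0$, statement (8) says that $RY_{0,2}$ is a polynomial in $X$. By (5), $\omega=Y_{0,2}\,dX$ is then an odd rational form in $z$ with poles only at $z=\pm1$.

For odd $j$, the form $z^j\omega$ is invariant under $z\mapsto-z$, so its residues at $1$ and $-1$ agree. Since $DF_{0,2}=O(X^{-2})$, each of them equals
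$$
-[X^{-1}]\,z^jY_{0,2}=\tfrac12[X^{-1}]\,z^jP=\tfrac12T_j .
$$
By the residue theorem, $(\operatorname{Res}_0+\operatorname{Res}_\infty)\,z^j\omega=-T_j$. Only $z=0$ contributes when $j<0$, and only $z=\infty$ when $j>0$. This gives exactly the coefficients in (1).

Next, $[RY_{0,2}]_-=0$ means that $2R\,DF_{0,2}=[RP]_-$. For $f=X^{-k}$ with $k\ge-1$,
$$
D[fP]_-=D\sum_{j=1}^kp_jX^{j-1-k}=-\frac{k(k+1)}2\,X^{-k-2}=-\tfrac12f'' .
$$
Summing over the terms of $R$ gives $D^2F_{0,2}=-R''/(4R)$. Finally, $R''=-(\beta-\alpha)^2/(4R^3)$ and $2\,dz/z=(\beta-\alpha)\,dX/R^2$. ∎

### 4.4. The induction

We induct on $2g-2+m>0$. The definition of $T_j$ says that $(DT_j)\,dX=d(z^j)$. So for every pair $(g',m')$ already treated, the chain rule gives
$$
Y_{g',m'}\,dX=U_{g',m'}\big|_{t=T},\qquad D^2F_{g',m'}\,dX^2=\delta U_{g',m'}\big|_{t=T}.
$$
By Lemma 3, the same holds for $(0,2)$. No other pairs occur in (9). Hence $Q_{g,m}\,dX^2$ is the square bracket in (2), evaluated at $t=T$.

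Also $Q_{g,m}\in A$. Indeed, $Y_{0,2}$ and $DT_j=jz^{j-1}(1-z^2)/(2R)$ lie in $R^{-1}A$, while $R^{-2}$ and $D^2F_{0,2}$ lie in $A$. So (10), Lemma 2 and (5) give
$$
DF_{g,m}\,dX=\Pi\Bigl(-\frac{h\,Q_{g,m}\,dX}R\Bigr)=\Pi\Bigl(\frac{Q_{g,m}\,dX^2}{2\eta}\Bigr). \tag{11}
$$
This is the right side of (2) at $t=T$.

Only finitely many terms of (1) affect the principal parts. So the right side of (2) is a finite sum $\sum_j a_j(t)\,d(z^j)$ with polynomial coefficients $a_j$. Equation (11) now reads $DF_{g,m}=\sum_j a_j(T)\,DT_j$, that is,
$$
\frac{\partial F_{g,m}}{\partial p_i}=\sum_ja_j(T)\,\frac{\partial T_j}{\partial p_i}\qquad\text{for all }i.
$$
Multiply by $p_i$ and sum over $i$. Since $F_{g,m}$ is homogeneous of degree $m$, we obtain
$$
F_{g,m}=G_{g,m}(T),\qquad G_{g,m}=\frac1m\sum_jt_j\,a_j(t).
$$

The series $z^j-1$ are linearly independent. So the linear forms $T_j$ are linearly, and hence algebraically, independent. Thus $G_{g,m}$ is unique. Equation (11) is (2) at $t=T$, so (2) holds identically in $t$. This proves the theorem. ∎

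From (8) onward, the only restriction on the parameters was $\alpha\ne\beta$. So the proof also covers all numerical values with $uv\ne0$, including the irregular case $u=v$ of dessins.

**Example.** For $(g,m)=(1,1)$, formula (10) gives $DF_{1,1}=-uvX/R^5$ for dessins and $DF_{1,1}=-u/R^5$ for ribbon graphs. Respectively,
$$
F_{1,1}=uv\,\frac{p_3}3+5uv(u+v)\,\frac{p_4}4+\cdots,\qquad F_{1,1}=u\,\frac{p_4}4+10u^2\,\frac{p_6}6+70u^3\,\frac{p_8}8+\cdots .
$$
The numbers $1,10,70$ are the familiar counts of genus one gluings of a square, a hexagon and an octagon.

## 5. Complements

Nothing in this section is needed for the theorem. It derives the usual form of the recursion and the other two integrability properties announced in [KZ].

### 5.1. The Eynard–Orantin form

Let $\delta_i$ be $\delta$ written in the variable $z_i$. For $2g-2+m>0$ put $\omega_{g,m}=\delta_1\cdots\delta_mG_{g,m}$. By the chain rule, its expansion at $z_1=\dots=z_m=1$ is the generating differential
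$$
\sum_\mu\frac{\partial^mF_{g,m}}{\partial p_{\mu_1}\cdots\partial p_{\mu_m}}\;d(x_1^{\mu_1})\cdots d(x_m^{\mu_m}).
$$
Put $\omega_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$, $\omega_{0,1}=0$ and $S=\{2,\dots,m\}$.

**Corollary 4.** *For $2g-2+m>0$,*
$$
\omega_{g,m}(z_1,z_S)=\sum_{a=0,\infty}\operatorname*{Res}_{z=a}\frac{z\,dz_1}{2(z^2-z_1^2)\,\eta(z)}\biggl[\omega_{g-1,m+1}(z,-z,z_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=S}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|I'|+1}(-z,z_{I'})\biggr].
$$

*Proof.* Expanding a geometric series shows that
$$
(\Pi\phi)(z_1)=\sum_{a=0,\infty}\operatorname*{Res}_{z=a}\frac{z\,dz_1}{z_1^2-z^2}\,\phi(z).
$$
Apply $\delta_2\cdots\delta_m$ to (2). By (1), $\delta_iU_{0,2}$ is the part of $B(z,z_i)$ that is odd in $z$. Replacing $z$ by $-z$ in one odd argument changes the sign, and $B(z,-z)=-(dz/2z)^2$. This gives the stated formula, with the odd part of $B$ in place of $B$ in the products.

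Now restore the even part of $B$. Its products with odd forms cancel in pairs. A product of two even parts occurs only for $(0,3)$. It vanishes to order two at $0$ and $\infty$, where $\eta$ vanishes to order at most two, so it contributes no residue. ∎

The two-point function also follows. In two variables, the sum in Lemma 3 reads
$$
D_2[fP]_-(X_1)=-\frac{\partial}{\partial X_2}\,\frac{f(X_1)-f(X_2)}{X_1-X_2}.
$$
For $f=R$ the quotient is $(1+z_1z_2)/(z_1+z_2)$. With (5), this gives $D_1D_2F_{0,2}\,dX_1dX_2=dz_1dz_2/(z_1+z_2)^2$.

### 5.2. The evolution equation and KP

These follow from Proposition 1 exactly as in [KZ]. The KP property for dessins was first proved in [GJ].

Put $b_{-j}=p_j$ and $b_j=\partial_j$ for $j\ge1$, and $b_0=0$. With colons denoting normal ordering, let
$$
\Lambda_e=\tfrac12\sum_{i+j=-e}{:}b_ib_j{:}\,,\qquad M_e=\tfrac13\sum_{i+j+k=-e}{:}b_ib_jb_k{:}\,,\qquad H=(u+v)\Lambda_e+M_e+uv\,p_e .
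$$
Then $\sum_{n\ge 1-e}p_{n+e}L_n=H-\sum_ip_i\partial_i$. Restoring $s$, we get
$$
s\,\frac{\partial Z}{\partial s}=s^eHZ,\qquad Z=\exp(s^eH/e)\cdot1 .
$$
In particular, the constraints and the constant term $1$ determine $Z$.

It is standard that $p_e$, $\Lambda_e$ and $M_e$ belong to the algebra $\widehat{\mathfrak{gl}}(\infty)$ of infinitesimal symmetries of the KP hierarchy [MJD, K]. Since $1$ is a tau function, so is $Z$.
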